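# Quantum Image Storage and Retrieval - Optimal Trade-offs and a Mixed-State Representation

Claude

*Autonomous unpublished manuscript*

**Abstract**

*A quantum image representation stores an image in a small register, and the image is read back by measuring many copies of that register. This paper determines the optimal trade-off between register size and number of copies, over all representations and all measurements. For a B-bit image in a register of dimension d, with √B ≤ d ≤ B, Θ(B²/d) copies are necessary and sufficient when the copies are measured one at a time, even adaptively. With joint measurements the number is Θ(B/log(2d²/B)). Every pure-state representation, including FRQI and NEQR, needs a number exponential in B/d. An explicit mixed-state representation attains the single-copy optimum with simple circuits and can work with about half the qubits of FRQI. The central step is a tight limit on the information that adaptive measurements can extract from any family of states. As an application, we determine the minimax regret of online quantum state learning with logarithmic loss, up to absolute constant factors, for every dimension and horizon.*

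## 1. Introduction

Chakraborty, Mandal and Shaikh [1] survey the main ways of storing an image in a quantum system. They compare them by qubit count, circuit complexity and ease of retrieval, and they call for models that remove the drawbacks of the existing ones. Their comparison does not say what the best possible model can achieve. This paper answers that question for storage and exact retrieval.

### 1.1 Why Count Qubits and Copies Together?

Consider an image with $N$ pixels of $q$ bits each, so that it has $B=Nq$ bits. The flexible representation (FRQI) [2] uses $\log N+1$ qubits. The novel enhanced representation (NEQR) [3] uses $\log N+q$, and amplitude encodings [4][5] use $\log N$. One copy of an $m$-qubit register yields at most $m$ bits, so each of these states must be prepared and measured many times. We address the following questions.

- How many copies are needed for a given number of qubits?
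- Can mixed states do better than the pure states normally used?
- How much is lost by measuring one copy at a time?
- Can simple circuits reach the optimum?

### 1.2 What is a Quantum Image Representation?

A *representation* assigns to each image $f\in\{0,1\}^B$ a density matrix $\rho_f$ on $\mathbb C^d$, where $d\ge2$. Here $d=2^m$ for $m$ qubits and $d=3^m$ for $m$ qutrits. A reader receives $\rho_f^{\otimes k}$ and must output $f$ with probability at least $2/3$, for every $f$. There are two kinds of reader.

- A **joint** reader may apply any measurement to all $k$ copies.
- A **single-copy** reader applies a POVM to each copy in turn, and may choose it from the earlier outcomes.

Let $J_R(d,k)$ and $S_R(d,k)$ be the largest $B$ possible for these two readers when every $\rho_f$ has rank at most $R$. Pure states are the case $R=1$. We write $J=J_d$ and $S=S_d$ when the rank is unrestricted. All these quantities are at least 1 and are nondecreasing in $k$.

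Throughout, $\log$ has base 2, $\|\cdot\|$ is the operator or Euclidean norm, and $\|\cdot\|_F$ is the Frobenius norm. The constants $c,C$ and those in $O,\Omega,\Theta$ are absolute. An equation $a=b+O(g)$ means $|a-b|\le Cg$. We write single-copy POVMs with finitely many outcomes. For continuous outcomes the sums in the proofs become integrals.

### 1.3 What is the Optimal Trade-off?

**Theorem 1 (many copies).** *Let $1\le R\le d$ and $p=(2dR-R^2-1)/2$.*

*(a) If $k\ge dR$, then $J_R(d,k)=p\log\dfrac{k}{dR}+O(dR)$.*

*(b) If $k\ge dR^2$, then $S_R(d,k)=p\log\dfrac{k}{dR^2}+O(dR)$.*

**Theorem 2 (few copies).**

*(a) If $k\le d^2$, then $J(d,k)=\dfrac k2\log\dfrac{d^2}{k}+O(k)$, and also $J(d,k)=\Theta\big(k\log(2d^2/k)\big)$.*

*(b) If $k\le d$, then $S(d,k)=\Theta\big(k\log(2d/k)\big)$. If $d\le k\le d^3$, then $S(d,k)=\Theta(\sqrt{dk})$.*

Theorem 2 and the case $R=d$ of Theorem 1 together cover every pair $(d,k)$. Solving for $k$ gives Table 1. For its first row we also use the standard bound $\frac23 2^{J_1}\le\binom{d+k-1}{k}$, which is the dimension of the symmetric subspace and forces $k=\Omega(d)$ when $B\ge d$.

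Table 1. Least number of copies needed to retrieve a $B$-bit image

| States and reader | $d\le\sqrt B$ | $\sqrt B\le d\le B$ |
|---|---|---|
| Pure, either reader | $\Theta(d\,2^{B/(d-1)})$ | $\Theta(d\,2^{B/(d-1)})$ |
| Mixed, single-copy | $\Theta(d^3\,4^{B/(d^2-1)})$ | $\Theta(B^2/d)$ |
| Mixed, joint | $\Theta(d^2\,4^{B/(d^2-1)})$ | $\Theta\big(B/\log(2d^2/B)\big)$ |

If the number of copies is to be polynomial in $B$, pure states therefore need $(1-o(1))\log B$ qubits. For mixed states, $(\frac12+o(1))\log B$ qubits are necessary and sufficient.

## 2. Optimal Storage and Retrieval of Quantum Images

### 2.1 Present results vs. earlier results

- **Image representations.** The representations of [2]–[5] are pure. The QPIXL framework [6] shortens the preparation circuits of FRQI, NEQR and their relatives but keeps their states. Retrieval has been compared for particular encodings, recently in [7]. Our bounds apply to every encoding.
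- **Multi-copy discrimination.** Kvashchuk et al. [8] study the joint problem. They solve it for sufficiently large pure ensembles, show that mixed states can do better, and give a general upper bound. Their asymptotic analysis keeps $d$ fixed. Hayashi [9] obtained the term $\frac{d^2-1}{2}\log k$ in universal coding, also for fixed $d$. For images $d$ grows with $B$, so estimates uniform in $d$ and $k$ are needed.
- **Tomography.** Our lower bounds in Theorem 1 follow from known estimators [10][11] and a packing argument of the kind used in [12]. Tight tomography lower bounds are known for adaptive readers [13], and since 2026 for every rank and every number of jointly measured copies [14][15]. Those results exhibit one hard family of states. The designer of a representation may choose the easiest family, so a limit valid for all families is required.
- **Limits valid for all families.** The best such single-copy limits known to us follow from regret bounds in online learning (Section 2.5). They are $O(\sqrt{dk\log d})$ [16] and $\log\binom{k+d^2-1}{k}+O(1)$ [17], the latter refining [18]. We remove the logarithmic factor from the first. We reduce the second from about $(d^2-1)\log(k/d^2)$ to $\frac{d^2-1}{2}\log(k/d^3)+O(d^2)$. Both new bounds are tight.

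Several tools are borrowed. These are Shtarkov's sum [19] and its link with portfolio regret [20], Gaussian rank reduction [21][22], and scale selection in the style of Lepski [23]. Counting excitations around a coarse estimate is close to an idea in [24], and the readout of Section 2.4 is the hidden matching measurement [25]. The main new ingredient is the multi-level sketch of Section 2.3.

### 2.2 Storing an image and retrieving it with joint measurements

**Covering and packing the states of rank at most $R$:**

Note that $dR/4\le p\le dR$.

**Lemma 1.** *For $0<\eta\le1$ there is a set $\mathcal N$ of at most $(12/\eta)^{2p}$ matrices of size $d\times R$ and Frobenius norm 1 with the following property. Every state of rank at most $R$ equals $AA^\dagger$ for some $A$ with $\|A-A_0\|_F\le\eta$ and $A_0\in\mathcal N$.*

*Proof.* By the LQ factorization, $A$ may be taken lower trapezoidal with real diagonal. Such matrices form a real space of dimension $\nu=2p+1$, and $A$ lies on its unit sphere. Let $\mathcal N$ be a maximal $\eta$-separated subset of that sphere. The open balls of radius $\eta/2$ about its points are disjoint and lie in the shell with radii $1\pm\eta/2$. Comparing volumes gives $|\mathcal N|\le2\nu(1+2/\eta)^{\nu-1}\le(12/\eta)^{\nu-1}$. ∎

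**Lemma 2.** *For every $\varepsilon>0$ there are at least $\frac12(c/\varepsilon)^{2p}$ states of rank $R$ with pairwise Frobenius distance at least $\varepsilon/\sqrt R$.*

*Proof.* Consider the $d\times R$ matrices $Z=\binom{\Delta}{X}$ whose top $R\times R$ block $\Delta$ is traceless and Hermitian. They form a real space of dimension $2p$. Give it the Gaussian measure with variance $1/(C_0d)$ in each orthonormal coordinate. For $C_0$ large, the set $K=\{\|Z\|\le1/2\}$ has measure at least $1/2$, by the standard norm bound for Gaussian matrices [26].

Multiplying the maximal density by the volume shows that a Frobenius ball of radius $4\varepsilon\sqrt R$ has measure at most
$$\Big(\frac{C_0d}{2\pi}\Big)^{p}\Big(\frac{\pi e}{p}\Big)^{p}(16\varepsilon^2R)^p\le(\varepsilon/c)^{2p}.$$
So a maximal $4\varepsilon\sqrt R$-separated subset of $K$ has at least $\frac12(c/\varepsilon)^{2p}$ points.

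For $Z\in K$ put $A=\binom{I+\Delta}{X}$, $M=A(I+\Delta)^{-1}A^\dagger$ and $\rho=M/\operatorname{tr}M$. Then $R\le\operatorname{tr}M\le\frac32R$ and $\|A\|_F\le\frac32\sqrt R$. The top left block of $\rho$ has trace $\tau=R/\operatorname{tr}M\ge\frac23$, and the first $R$ columns of $\rho$ equal $\tau A/R$. For two such points we have $|\tau-\tau'|\le\sqrt R\,\|\rho-\rho'\|_F$. Hence
$$\|Z-Z'\|_F=\|A-A'\|_F\le\frac R\tau\|\rho-\rho'\|_F+\frac{|\tau-\tau'|}{\tau}\|A'\|_F\le4R\|\rho-\rho'\|_F.\qquad∎$$

**Lower bounds in Theorem 1:**

We use two published estimators of an unknown state $\rho$ from $k$ copies.

- There is a joint measurement with $\mathbb E\|\hat\rho-\rho\|_F^2\le(4d-3)/k$ [10].
- For $k\ge d$, the uniform POVM on each copy gives $\|\hat\rho-\rho\|\le C_1\sqrt{d/k}$ with probability at least $0.9$ [11]. Grouping its outcomes into sufficiently small cells makes it finite and changes only $C_1$.

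Assign the images to the states of Lemma 2, and decode to the state nearest to $\hat\rho$ in the relevant norm. For (a), take $\varepsilon=7\sqrt{dR/k}$ and apply Markov's inequality. For (b), a difference of two of the states has rank at most $2R$, so its operator norm is at least $\varepsilon/(\sqrt2R)$. Thus $\varepsilon=3C_1R\sqrt{d/k}$ suffices. In both cases $2p\log(c/\varepsilon)-2$ bits can be stored, which is the claimed bound. ∎

**Upper bound in Theorem 1(a):**

If one operator $\Omega$ dominates the $k$-copy state of every image, summing the success probabilities gives
$$\tfrac23\,2^B\le\operatorname{tr}\Omega.\tag{1}$$

Use Lemma 1 with $\eta^2=dR/k$. Regard $A$ as a unit vector $|A\rangle\in\mathbb C^{dR}$. It purifies $AA^\dagger$, so giving the reader $|A\rangle^{\otimes k}$ can only help.

On the symmetric subspace, let $\Pi_j$ project onto the vectors with exactly $j$ factors orthogonal to $|A_0\rangle$. Put $\Omega_{A_0}=\sum_j2^{-j}\Pi_j$. Then
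$$\operatorname{tr}\Omega_{A_0}\le\sum_{j\ge0}2^{-j}\binom{dR-2+j}{j}=2^{dR-1}.$$
In the state $|\phi\rangle=|A\rangle^{\otimes k}$, the index $j$ is binomial with parameter $1-|\langle A_0|A\rangle|^2\le\eta^2$. So $\langle\phi|\Omega_{A_0}^{-1}|\phi\rangle\le(1+\eta^2)^k\le e^{dR}$, which means $|\phi\rangle\langle\phi|\le e^{dR}\Omega_{A_0}$. Apply (1) with $\Omega=e^{dR}\sum_{A_0\in\mathcal N}\Omega_{A_0}$. ∎

**Proof of Theorem 2(a):**

By Schur–Weyl duality, $(\mathbb C^d)^{\otimes k}=\bigoplus_\lambda\mathcal U_\lambda\otimes\mathcal V_\lambda$. Here $\lambda$ runs over the partitions of $k$, and $\dim\mathcal U_\lambda$ is the Schur function value $s_\lambda(1^d)$. We use Schur's identity and the hook-content formula [27]:
$$\sum_{\text{all }\lambda}s_\lambda(1^d)z^{|\lambda|}=\frac{1}{(1-z)^{d}(1-z^2)^{d(d-1)/2}},\qquad\frac{s_\lambda(1^R)}{s_\lambda(1^d)}=\prod_{(i,j)\in\lambda}\frac{R+j-i}{d+j-i}.\tag{2}$$

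*Upper bound.* Each block of $\rho^{\otimes k}$ has the form $M_\lambda\otimes I$ and has trace at most 1. It is therefore at most $I/\dim\mathcal V_\lambda$. So (1) holds with $\operatorname{tr}\Omega=\sum_{|\lambda|=k}s_\lambda(1^d)$. Taking $z=\sqrt k/(2d)\le\frac12$ in (2) gives
$$\ln\operatorname{tr}\Omega\le k\ln(2d/\sqrt k)+\sqrt k+k/4.$$

*Lower bound.* Let $R=\lceil\sqrt k\rceil$. Take $M$ states $\rho_a=\Pi_a/R$, where the $\Pi_a$ are independent Haar-random projectors of rank $R$.

Let $\mu(\lambda)$ be the average of $j-i$ over the boxes of $\lambda$. The sum of all transpositions acts on block $\lambda$ as the scalar $k\mu(\lambda)$. Measuring $\lambda$ on $\rho_a^{\otimes k}$ therefore gives $\mathbb E\mu=(k-1)/(2R)\le R/2$. The outcome has at most $R$ rows, so $R+\mu>0$. By Markov's inequality, $R+\mu\le36R$ with probability at least $23/24$.

Let $P$ project onto the blocks with at most $R$ rows and $R+\mu\le36R$. Put $G_a=P\,\Pi_a^{\otimes k}$, which is a projector with $\operatorname{tr}(\rho_a^{\otimes k}G_a)\ge23/24$. The Haar average of $\Pi_a^{\otimes k}$ on block $\lambda$ is the ratio in (2). The function $u\mapsto\ln\frac{R+u}{d+u}$ is concave and nondecreasing, so Jensen's inequality gives $\mathbb EG_a\le(36R/d)^kI$.

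By the Hayashi–Nagaoka inequality [28], the square-root measurement built from the $G_a$ errs on $a$ with probability at most
$$2\operatorname{tr}\rho_a^{\otimes k}(I-G_a)+4\sum_{b\ne a}\operatorname{tr}\rho_a^{\otimes k}G_b.$$
For $M=\lfloor(d/36R)^k/48\rfloor$ its expectation is at most $1/6$. Fix a code with average error at most $1/6$ and keep its better half. This gives $J\ge\frac k2\log(d^2/k)-O(k)$, a bound that is trivial if $M=0$.

The $\Theta$ form follows at once when $k\le d^2/C$. For larger $k\le d^2$ it follows from monotonicity in $k$, or from $J\ge1$ if $d^2<C$. ∎

### 2.3 Retrieval with single-copy measurements

Fix a single-copy reader. We may fix its random coins without lowering its average success probability. Let $P_\rho(y)$ be the probability of the outcome sequence $y=(y_1,\dots,y_k)$. Define the Shtarkov sum
$$\Lambda_R(d,k)=\sup_{\text{readers}}\ \sum_y\ \max_{\operatorname{rank}\rho\le R}P_\rho(y).$$
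Each $y$ is decoded to one image, so
$$\tfrac23\,2^{S_R(d,k)}\le\Lambda_R(d,k).\tag{3}$$
The upper bound in Theorem 1(b) therefore follows from the next statement.

**Proposition 1.** *If $k\ge dR^2$, then $\ln\Lambda_R(d,k)\le p\ln\dfrac{k}{dR^2}+O(dR)$.*

We will build one probability law that dominates every $P_\rho$ up to the stated factor. It predicts each outcome from a noisy classical description of $\rho$, called a sketch. An adaptive reader may test directions almost orthogonal to the support of $\rho$, where a single noise level is too coarse. The sketch therefore has several levels, and the following lemma chooses among them.

**An estimator with bounded bias at every scale:**

Let $n$ range over $4,8,16,\dots$ and let $x\ge0$. Call random variables $(T_n)$ an *$x$-family* if, for every $n$ and every real $\theta<(1+x/n)^{-1}$,
$$\mathbb ET_n=x,\qquad\operatorname{Var}T_n\le\frac{(x+n)^2}{n},\qquad\mathbb Ee^{\theta(T_n+n)}\le\big(1-\theta(1+x/n)\big)^{-n}.\tag{4}$$
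The variables within a family need not be independent.

**Lemma 3.** *There are absolute constants $\kappa,C_2>0$ with the following property. Let $(T_n)$ and $(T'_n)$ be two $x$-families, independent of each other. Let $F$ be the least $n$ with $T'_n\le9n$, and put $\hat x=\max(T_F,F)+\kappa$. Then $\mathbb E\hat x\le x+C_2$. If $x>0$, then also $\mathbb E\ln\hat x\ge\ln x$.*

*Proof.* Apply Chernoff's bound to (4). The probability that $T'_n+n\le z(x+n)$, for $z\le1$, is at most $(ze^{1-z})^n$. The same bound holds for the event $T'_n+n\ge z(x+n)$ when $z\ge1$. In particular $F$ is finite almost surely.

If $F=n$, then $T_n'+n\le10n$. For $x>0$ this gives $\Pr(F=n)\le\min(1,v_n^3)$, where $v_n=10en/x$. Since the $v_n$ form a geometric sequence,
$$\mathbb E(x/F)^2\le(10e)^2\sum_n\min(v_n^{-2},v_n)\le4(10e)^2.\tag{5}$$
If $F=n\ge8$ and $n>x/2$, then $T'_{n/2}+n/2>5n>2(x+n/2)$. This has probability at most $(2/e)^{n/2}$. Hence
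$$\mathbb E\big[F\,\mathbf 1_{F>x/2}\big]\le4+\sum_nn(2/e)^{n/2}=O(1).\tag{6}$$

Given $F$, the variable $T=T_F$ has mean $x$ and variance at most $(x+F)^2/F$. Put $U=\max(T,F)=T+(F-T)_+$.

*The mean.* If $F\le x/2$, then $(F-T)_+\le(x/2-T)_+\le(x-T)^2/(2x)$. The conditional mean of this is at most $9x/(8F)$. If $F>x/2$, then $(F-T)_+\le F+|T-x|$, whose conditional mean is at most $F+3\sqrt F\le3F$. By (5) and (6), $x\le\mathbb EU\le x+O(1)$.

*The logarithm.* We have $(U-x)^2\le(T-x)^2+F^2\mathbf 1_{F>x}$. Therefore
$$\mathbb E\frac{(U-x)^2}{F}\le\mathbb E(1+x/F)^2+\mathbb E\big[F\mathbf 1_{F>x}\big].$$
By (5) and (6) the right side is at most an absolute constant, which we take as $\kappa$. Put $a=x+\kappa$ and use the identity
$$\frac1{\hat x}=\frac1a-\frac{U-x}{a^2}+\frac{(U-x)^2}{a^2\hat x}.$$
Since $\mathbb EU\ge x$ and $\hat x\ge F$, we obtain $\mathbb E(1/\hat x)\le(x+2\kappa)/(x+\kappa)^2\le1/x$. Jensen's inequality gives $\mathbb E\ln\hat x\ge\ln x$. ∎

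**Proof of Proposition 1:**

Splitting effects into rank-one parts cannot decrease the Shtarkov sum. So we may assume that after each history the POVM is $\{w_ou_ou_o^\dagger\}_o$, with unit vectors $u_o$ and $\sum_ow_o=d$.

Put $s=k/R$, and take $\mathcal N$ from Lemma 1 with $\eta^2=dR^2/k$. Fix $\rho=AA^\dagger$ and $A_0\in\mathcal N$ with
$$s\|A-A_0\|_F^2\le dR.\tag{7}$$
Below, $\mathcal{CN}(0,v)$ denotes a complex Gaussian with $\mathbb E|z|^2=v$.

*Step 1: the sketch.* The levels are the powers of two with $4\le n<R$, together with a top level $n=R$. For $n<R$, let $H_n$ be an $R\times n$ matrix with independent $\mathcal{CN}(0,1/n)$ entries. Let $H_R=I$. At each level put
$$Y_n=\sqrt s\,AH_n+Z_n,$$
where $Z_n$ is a $d\times n$ matrix with independent $\mathcal{CN}(0,1)$ entries. All the $H_n$ and $Z_n$ are independent. The sketch $\omega$ consists of two independent copies of the list $(H_n,Y_n)_n$. Call its law $\mathsf P_A$.

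Let $\mathsf Q_{A_0}$ be the law obtained by using $Y_n=\sqrt sA_0H_n+\sqrt{1+R/n}\,Z_n$ instead. In $D$ complex dimensions,
$$\mathrm{KL}\big(\mathcal{CN}(b,I)\,\big\|\,\mathcal{CN}(0,(1+\tau)I)\big)=D\ln(1+\tau)+\frac{\|b\|^2-D\tau}{1+\tau}.$$
At level $n$ we have $D=dn$, $\tau=R/n$ and $b=\sqrt s(A-A_0)H_n$. Since $\mathbb EH_nH_n^\dagger=I$, inequality (7) gives $\mathbb E\|b\|^2\le D\tau$. Using $\ln(1+\tau)\le\sqrt\tau$ and summing a geometric series,
$$\mathrm{KL}(\mathsf P_A\|\mathsf Q_{A_0})\le2\sum_{\text{levels }n}d\sqrt{nR}\le10dR.\tag{8}$$

*Step 2: estimating one direction.* Fix a unit vector $u$, and put $x=s\,u^\dagger\rho u$. For $n=4,8,16,\dots$ define
$$T_n=\|Y_n^\dagger u\|^2-n\quad(n<R),\qquad T_n=\|Y_R^\dagger u\|^2-R\quad(n\ge R).$$
We check that this is an $x$-family under $\mathsf P_A$.

For $n<R$, the vector $Y_n^\dagger u$ has $n$ independent $\mathcal{CN}(0,1+x/n)$ entries. So (4) holds with equality.

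For $n\ge R$, the vector $Y_R^\dagger u$ is a fixed vector of squared length $x$ plus standard noise in $\mathbb C^R$. So $T_n$ has mean $x$ and variance $R+2x\le(x+n)^2/n$. Moreover,
$$\mathbb Ee^{\theta(T_n+n)}=e^{\theta(n-R)}(1-\theta)^{-R}e^{\theta x/(1-\theta)}\le(1-\theta)^{-n}\Big(1-\frac{\theta x}{n(1-\theta)}\Big)^{-n},$$
where we used $e^v\le(1-v)^{-1}$, valid for $v<1$, twice. The right side is the bound in (4).

The second copy in the sketch gives $(T_n')$. Lemma 3 now yields a positive number $\hat x_\omega(u)$, computed from $\omega$ and $u$ alone, with
$$\mathbb E_{\mathsf P_A}\hat x_\omega(u)\le s\,u^\dagger\rho u+C_2,\qquad\mathbb E_{\mathsf P_A}\ln\hat x_\omega(u)\ge\ln(s\,u^\dagger\rho u).\tag{9}$$

*Step 3: predicting the outcomes.* Given $\omega$ and a history, assign to the next outcome $o$ the probability
$$\frac{w_o\hat x_\omega(u_o)}{\sum_{o'}w_{o'}\hat x_\omega(u_{o'})}.$$
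The product of these over the $k$ steps is a probability law $\pi_\omega(y)$.

Fix a sequence $y$ with $P_\rho(y)>0$. This fixes all $k$ POVMs, however adaptive the reader is, so (9) applies to each of their vectors. Each denominator has mean at most $s+C_2d$. Applying (9) to the numerators and Jensen's inequality to the denominators gives
$$\mathbb E_{\mathsf P_A}\ln\pi_\omega(y)\ge\ln P_\rho(y)-k\ln(1+C_2d/s)\ge\ln P_\rho(y)-C_2dR.\tag{10}$$

*Step 4: removing the dependence on $A$.* Put $Q_{A_0}(y)=\mathbb E_{\mathsf Q_{A_0}}\pi_\omega(y)$. This probability law depends only on $A_0$ and the reader. A change of measure and Jensen's inequality give
$$\ln Q_{A_0}(y)\ge\mathbb E_{\mathsf P_A}\ln\pi_\omega(y)-\mathrm{KL}(\mathsf P_A\|\mathsf Q_{A_0}).$$
By (8) and (10), $P_\rho(y)\le e^{(C_2+10)dR}\sum_{A_0\in\mathcal N}Q_{A_0}(y)$ for every $y$ and every $\rho$ of rank at most $R$. Summing over $y$ gives $\Lambda_R\le e^{(C_2+10)dR}|\mathcal N|$. ∎

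**Reduction of the rank:**

**Lemma 4.** *For $1\le R\le d$ we have $\Lambda_d(d,k)\le e^{k/R}\Lambda_R(d,k)$.*

*Proof.* Again assume rank-one effects. Fix $\rho$ and $y$ with $P_\rho(y)>0$. Let $A=\rho^{1/2}G$, where $G$ is a $d\times R$ matrix with independent $\mathcal{CN}(0,1/R)$ entries. Put $\sigma=AA^\dagger/\|A\|_F^2$.

For each observed vector $u$, the ratio $\|A^\dagger u\|^2/u^\dagger\rho u$ is a Gamma variable with shape $R$ and mean 1. Its expected logarithm is $\psi(R)-\ln R\ge-1/R$, where $\psi$ is the digamma function. Also $\mathbb E\ln\|A\|_F^2\le\ln\mathbb E\|A\|_F^2=0$. Hence $\mathbb E\ln P_\sigma(y)\ge\ln P_\rho(y)-k/R$, and some $\sigma$ of rank at most $R$ does at least this well. ∎

**Proof of Theorem 2(b):**

*Upper bounds.* For $d\le k\le d^3$, take $R=\lfloor\sqrt{k/d}\rfloor$, so that $dR^2\le k<4dR^2$. Lemma 4 and Proposition 1 give
$$\ln\Lambda_d\le k/R+O(dR)=O(\sqrt{dk}).\tag{11}$$
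For $k\le d$, take $R=1$. The projector onto the symmetric subspace dominates $k$ copies of any pure state, so $\Lambda_1\le\binom{d+k-1}{k}$. Hence
$$\ln\Lambda_d\le k\ln(d/k)+O(k).\tag{12}$$
Now apply (3).

*Lower bound for $k\le d$.* Suppose first that $d/k$ exceeds a large constant, and put $a=\lfloor d/(12k)\rfloor$. Give each image an independent random word $g\in\{1,\dots,a\}^{12k}$. Store it as the uniform mixture of the basis states $|i,g_i\rangle$, and measure in this basis.

The expected number of draws that repeat an earlier position is at most $k/24$. So at least $k/2$ distinct positions are seen with probability at least $11/12$. Another word agrees on these positions with probability at most $a^{-k/2}$. With $\lfloor a^{k/2}/12\rfloor$ words the expected average error is at most $1/6$. Keeping the better half of a good code gives $S=\Omega(k\log(d/k))$. For bounded $d/k$, use monotonicity and $S\ge1$.

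*Lower bound for $d\le k\le d^3$.* By Theorem 1(b) and $p\ge dR/4$, there is a constant $C_3\ge1$ such that $S_R\ge dR$ whenever $k\ge C_3dR^2$. Take $R=\lfloor\sqrt{k/(C_3d)}\rfloor$. If this is zero, then $k<C_3d$ and $S(d,k)\ge S(d,d)=\Omega(d)$. ∎

### 2.4 An explicit optimal representation

**Mixed Tile Quantum Representation (MTQR):**

Let $d=2^m$, and let $W$ be a power of two with $d/2\le W\le d^2/4$. Put $r=2W/d$ and $L=d/(2r)$, so that $W=Lr^2$. Write $W$ bits as signs $X^\ell_{ij}=\pm1$, arranged in $L$ tiles of size $r\times r$. The register holds a tile number, one flag qubit and an index of $\log r$ qubits. Define
$$|\psi_{\ell j}\rangle=|\ell\rangle\otimes\frac1{\sqrt2}\Big(|0\rangle|j\rangle+\frac1{\sqrt r}\sum_iX^\ell_{ij}|1\rangle|i\rangle\Big),\qquad\rho_X=\frac1{Lr}\sum_{\ell,j}|\psi_{\ell j}\rangle\langle\psi_{\ell j}|.\tag{13}$$
Every diagonal entry of $\rho_X$ equals $1/d$. The tiles appear in its off-diagonal blocks:
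$$\langle\ell,1,i|\rho_X|\ell,0,j\rangle=\frac{X^\ell_{ij}}{d\sqrt r}.\tag{14}$$

**Theorem 3.**

*(a) A copy of $\rho_X$ can be prepared with classical random bits and $O(m+r)$ one- and two-qubit gates, without ancillas.*

*(b) All $W$ signs can be retrieved with probability at least $2/3$ from $\lceil2rW\ln(3W)\rceil$ copies. Each copy is read with at most $\log r$ CNOT gates, one Hadamard gate and a standard basis measurement.*

*(c) If $C\sqrt B\le d\le B$, a classical error-correcting code followed by (13) stores a $B$-bit image that the same circuits retrieve from $O(B^2/d)$ copies. This is optimal up to a constant factor among all representations and all single-copy readers.*

*Proof.* (a) Choose $(\ell,j)$ uniformly, write $\ell$, and apply a Hadamard gate to the flag. Controlled on flag 0, write $j$. Controlled on flag 1, apply Hadamard gates to the index. The signs form a diagonal unitary on $1+\log r$ qubits, which takes $O(r)$ gates [29].

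(b) Choose $a\in\{0,1\}^{\log r}$ uniformly. Controlled on flag 1, add $a$ to the index bitwise. Apply a Hadamard gate to the flag and measure. By (14), the outcome $(\ell,b,j)$ has probability
$$\frac1d\Big(1+\frac{(-1)^bX^\ell_{j\oplus a,\,j}}{\sqrt r}\Big).$$
Each copy thus casts a vote $(-1)^b$ on a uniformly random one of the $W$ signs. The vote is correct with probability $(1+r^{-1/2})/2$.

Decide each sign by majority. For a fixed sign, let $\xi$ be $+1$, $-1$ or $0$ according as a copy votes correctly on it, votes wrongly on it, or votes on another sign. By Chernoff's bound, the probability of a wrong decision or a tie is at most
$$\inf_{\theta>0}\big(\mathbb Ee^{-\theta\xi}\big)^k=\Big(1-\frac{1-\sqrt{1-1/r}}{W}\Big)^k\le e^{-k/(2rW)}.\tag{15}$$
A union bound proves (b).

(c) There are binary codes of constant rate, with linear-time encoding and decoding, that correct a constant fraction of errors [30]. After padding, we get length $W=\Theta(B)$, a power of two, and a correctable fraction $\beta>0$. The hypothesis on $d$ gives $d/2\le W\le d^2/4$.

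Take $k=\lceil2rW\ln(3/\beta)\rceil=O(B^2/d)$. By (15), the expected fraction of wrong signs is at most $\beta/3$. By Markov's inequality, decoding succeeds with probability at least $2/3$. Optimality is the second row of Table 1. ∎

**Comparison with FRQI:**

In FRQI, neighbouring grey levels differ by the angle $\delta=\pi/(2(2^q-1))$. Two images that differ by one level at one pixel have fidelity
$$\Big(1-\frac{1-\cos\delta}{N}\Big)^2\ge1-\frac{\delta^2}{N}.$$
Telling them apart requires their $k$-copy states to have trace distance at least $1/3$. This forces $k\ge N/(9\delta^2)=\Omega(N4^q)$, even for a joint reader. On the same register, and for $2\le q\le cN$, MTQR needs only $O(Nq^2)$ copies.

As an example, take a $1024\times1024$ image with $q=8$, so that $B=2^{23}$. Substituting in the formulas, with $W=B$ and no code, gives the following figures.

- FRQI uses 21 qubits and needs more than $3.0\times10^9$ copies. Each copy loads all $2^{20}$ pixels.
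- MTQR on 21 qubits needs fewer than $2.3\times10^9$ copies. Each copy loads 8 bits.
- MTQR on 13 qubits needs fewer than $5.9\times10^{11}$ copies.
- Any pure representation on 13 qubits needs more than $2^{1024}$ copies, because $\frac23 2^B\le\binom{d+k-1}{k}\le(k+1)^{d-1}$.

### 2.5 Application to online learning of quantum states

In each of $k$ rounds a learner announces a state $\sigma_t$. An opponent then reveals a nonzero matrix $E_t\ge0$, and the learner pays $-\ln\operatorname{tr}(E_t\sigma_t)$. The regret is the total payment minus that of the best fixed state in hindsight. Let $V(d,k)$ be the minimax regret.

Li and Tseng [17] left the determination of $V$ open. Senge [31] reports a lower bound that is at least $\frac{d^2-1}2\ln\frac{k}{2.47d^3}$ for $d\le10^5$. This fixes the order of $V$ when $k$ is polynomially larger than $d^3$. The next theorem gives the order for all $d$ and $k$, and supplies the matching upper bound on the leading term.

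**Theorem 4.** *We have $V(d,k)=\ln\Lambda_d(d,k)$. Consequently,*
$$V(d,k)=\begin{cases}\Theta\big(k\ln(2d/k)\big),&k\le d,\\ \Theta(\sqrt{dk}),&d\le k\le d^3,\\ \frac{d^2-1}{2}\ln(k/d^3)+O(d^2),&k\ge d^3.\end{cases}$$

*Proof.* Take a learner with regret at most $v$, and feed it the effects observed by a single-copy reader. Then $Q(y)=\prod_t\operatorname{tr}(E_t\sigma_t)$ is a probability law with $\max_\rho P_\rho(y)\le e^vQ(y)$. Hence $\ln\Lambda_d\le V$.

For the reverse inequality, put $\Phi_k(E_1,\dots,E_k)=\max_\rho\prod_t\operatorname{tr}(E_t\rho)$. Working backwards, with $E_1,\dots,E_{t-1}$ fixed, define
$$\Psi(E)=\sup\Big\{\sum_j\Phi_t(E_1,\dots,E_{t-1},G_j):\ G_j\ge0,\ \sum_jG_j=E\Big\},\qquad\Phi_{t-1}=\Psi(I),$$
where the sums are finite. Then $\Phi_0=\Lambda_d$.

By induction, $\Phi_t$ is positively homogeneous in each argument and is at most $d^{k-t}\prod_{i\le t}\operatorname{tr}E_i$. It is positive when all its arguments are nonzero. So $\Psi$ is finite, nonnegative, homogeneous and superadditive, and hence concave.

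Let $X$ be a supergradient of $\Psi$ at the interior point $I$. Homogeneity gives $\operatorname{tr}X=\Psi(I)$ and $\Psi(E)\le\operatorname{tr}(XE)$ for all $E\ge0$. In particular $X\ge0$. Playing $\sigma_t=X/\operatorname{tr}X$ ensures $\Phi_t\le\Phi_{t-1}\operatorname{tr}(E_t\sigma_t)$. Multiplying over $t$ shows that the regret is at most $\ln\Phi_0$.

The upper estimates now follow from (11), (12) and Proposition 1. The lower estimates follow from (3) and Theorems 1 and 2. ∎

## 3. Research Issues

The results have the following limits, each of which suggests further work.

- MTQR is a format for storage and transmission. It does not hold all pixels in one coherent superposition, so algorithms written for FRQI or NEQR do not automatically apply to it.
- As with FRQI, the device that prepares the copies holds the classical image. We claim no saving over classical memory.
- The constant in $\Theta(\sqrt{dk})$ is not determined, and our constants have not been optimized.
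- The joint codes of Theorem 2(a) are random, and the learner of Theorem 4 is not shown to be efficient.
- A reader that measures a bounded number of copies together lies between our two models. Tomography is understood for such readers [14][15], but we do not know their storage capacity.
- We treat exact retrieval of arbitrary images with noiseless gates. Lossy retrieval and hardware noise need separate study.

Table 2 compares the representations discussed in this paper.

Table 2. Comparison for $N$ pixels of $q$ bits, with $2\le q\le cN$

| Representation | Qubits | Gates per copy | Copies for exact retrieval |
|---|---|---|---|
| NEQR [3][6] | $\log N+q$ | $O(Nq)$ | $\Theta(N\log N)$ with basis readout |
| FRQI [2][6] | $\log N+1$ | $O(N)$ | $\Omega(N4^q)$ |
| Any pure representation | $\log N+1$ | – | $\Omega(N2^{q/2})$ |
| MTQR | $\log N+1$ | $O(q+\log N)$ | $\Theta(Nq^2)$, single-copy optimal |
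| Any pure representation | $\frac12\log(Nq)+O(1)$ | – | $2^{\Omega(\sqrt{Nq})}$ |
| MTQR | $\frac12\log(Nq)+O(1)$ | $O(\sqrt{Nq})$ | $\Theta((Nq)^{3/2})$, single-copy optimal |

## 4. Conclusion

We have determined, up to constant factors, how many bits can be retrieved from $k$ copies of a $d$-level register, for joint and for adaptive single-copy measurements. The leading constant is exact when copies are plentiful, and also for joint readers when $k\ll d^2$. With polynomially many copies, mixed states need asymptotically half the qubits that pure states need, and no representation can use asymptotically fewer. The explicit representation MTQR attains the single-copy optimum throughout the range $C\sqrt B\le d\le B$.
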